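\documentclass[11pt,reqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\HD}{H^{-1/2}_{\rm Div}(\pa D)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
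\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{\bf On recovery of the shape and the material of an elastic body\\
from electromagnetic far-field data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of a time-harmonic electromagnetic wave of fixed frequency by an
elastic body, with Voigt's coupling on the interface. The shape of an anisotropic Lipschitz
body is shown to be determined by one component of the far-field pattern for one fixed
polarization, and no frequency has to be excluded. We then ask whether the full far-field
pattern also determines the Lam\'e parameters and the density of an isotropic body, up to
the unavoidable common factor. For smooth bodies whose coefficients are analytic outside
finitely many interior points, the answer is yes if and only if the body is not a ball. In a
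ball we construct two different materials, of any prescribed finite smoothness, with the same
far-field pattern. For a generic smooth shape, analyticity of the coefficients is needed only
near the boundary.
\end{abstract}

\section{Introduction}\label{sec1}

In many imaging problems the probing wave and the response of the target are of different
physical types, and the two fields communicate only through an interface. The standard
example is an elastic body in a fluid. That its shape is determined by acoustic far-field
data was proved in \cite{NKT}, and simpler proofs were given in \cite{MS,QYZ}.

Here the probing wave is electromagnetic. In Voigt's model it does not enter the body, and
the Maxwell and Navier equations are linked by transmission conditions containing two
constants $b_1,b_2$. The model is due to Cakoni and Hsiao \cite{CH}, and its solvability was
studied in \cite{GHM,BMM}. The inverse problem was treated by Zhu, Yang and Zhang
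\cite[Theorem 4.2]{ZYZ}. They proved that the shape is determined by the full far-field
pattern for all incident directions and all polarizations. In their setting the boundary is
of class $C^2$, the frequency avoids an exceptional set of Jones type, and
$\Rt(b_1\ov b_2)=0$, $\I(b_1\ov b_2)<0$. We know of no other uniqueness theorem for this
model, and of none that concerns the material.

Much is known about the material when all displacements and tractions can be measured on the
boundary. The boundary Taylor series of the Lam\'e parameters was recovered in \cite{NU}, and
that of the density, for known constant Lam\'e parameters, in \cite{JWY}. Global uniqueness
was obtained very recently, in \cite{OAI,DD} for the static problem and in \cite{DDDZ} for
all three coefficients at a fixed frequency. These results do not apply directly to our
problem. An electromagnetic wave exerts no normal traction and does not sense the normal
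displacement, so only the tangential $2\times2$ block of the $3\times3$ Neumann-to-Dirichlet
map is accessible.

We first strengthen the theorem of \cite{ZYZ}. Theorem \ref{thm:shape} determines the shape
of a Lipschitz body from one scalar component of the far-field pattern for one polarization.
It holds at every frequency and for all coupling constants for which the direct problem is
Fredholm and solvable. The natural full statement would be that the far-field pattern
determines the material as well, up to a scaling that leaves the equations unchanged. For
isotropic bodies we show that this depends on the geometry. All derivatives of the Lam\'e
parameters and the density are determined at every non-umbilic boundary point (Theorem
\ref{thm:bdry}). Hence analytic materials are determined in every smooth body other than a
ball. For a generic shape, so are materials that are analytic only near the boundary (Theorem
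\ref{thm:mat}). In a ball the full statement is false (Theorem \ref{thm:ball}), even for
coefficients regular enough to be determined by full boundary data.

The proof for the shape uses singular sources, as in \cite{Isakov,KK,ZYZ}, but a blow-up
argument takes the place of the auxiliary boundary value problem of \cite{ZYZ}. Boundary
determination by oscillating solutions goes back to \cite{KV}; for elasticity see
\cite{NU,DDDZ}. The new point is that a curvature term for shear waves supplies the equation
that is lost with the normal components. For generic shapes we use free boundary regularity
\cite{KNS}, in the spirit of \cite{CV,SS}, to pass from tangential to full data, and then
apply the preprint \cite{DDDZ}. No other result here depends on that preprint. The
counterexample combines transformation operators \cite{Mar} with the Borsuk--Ulam theorem. A
related reduction for layered half-spaces with full data is used in \cite{dHI}.

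Section \ref{sec2} sets up the model, and Section \ref{sec3} solves the direct problem.
Section \ref{sec4} contains the uniqueness theorems, and Section \ref{sec5} the
counterexample.

\section{The model problem}\label{sec2}

\subsection{Preliminaries}

Throughout, $D\subset\R^3$ is a bounded Lipschitz domain with connected exterior
$D^c=\R^3\setminus\ov D$ and outward normal $\nu$. We fix a ball $B_R\supset\ov D$ centred at
the origin and put $\Omega_R=B_R\setminus\ov D$, $\hat x=x/|x|$ and
${\bm H}^1(D)=H^1(D)^3$. Dot products and dualities are bilinear.

The space $\HD$ is the range of $v\mapsto\nu\times v$ on $H(\curl,D)$. For $f\in\HD$ and
$v\in H(\curl,D)$, the pairing $\langle f,v\rangle$ extends $\int_{\pa D}f\cdot v\dd s$.
Every bounded functional on $\HD$ has the form $\langle\cdot,v\rangle$, and it is zero exactly
when $\nu\times v=0$; see \cite{BCS}.

Let $\ka>0$. For $v\in H(\curl,D)$ there is a unique radiating solution $\cR v$ of
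$\curl\curl E=\ka^2E$ in $D^c$ with $\nu\times\cR v=\nu\times v$, and $\cR$ is bounded into
$H(\curl,\Omega_R)$ for every $R$; see \cite{Monk,KH}. Put
$\Lambda v=\nu\times\curl\cR v\in\HD$. Green's formula gives
\begin{equation}\label{green}
\langle\Lambda u,\ov v\rangle=\int_{\Omega_R}\big(\curl\cR u\cdot\curl\ov{\cR v}
-\ka^2\cR u\cdot\ov{\cR v}\big)\dd x+\int_{\pa B_R}(\hat x\times\curl\cR u)\cdot\ov{\cR v}\dd s
\end{equation}
and, with the radiation condition, $\langle\Lambda u,v\rangle=\langle\Lambda v,u\rangle$.

Incident fields are taken from the space
$\mathcal M=\{E\in H(\curl,D):\curl\curl E=\ka^2E\}$. The map
\[
E\mapsto f_E:=\Lambda E-\nu\times\curl E
\]
is bounded from $\mathcal M$ to $\HD$. We use plane waves and dipoles,
\[
E_{d,p}(x)=(p-(p\cdot d)d)e^{\ii\ka x\cdot d},\qquad
G_{z,p}(x)=(I+\ka^{-2}\na^2)\frac{e^{\ii\ka|x-z|}}{4\pi|x-z|}\,p,
\]
where $d\in\Sp^2$, $p\in\R^3$, $z\in D^c$, and $\na^2$ is the Hessian. For a radiating field
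we write $E(x)=|x|^{-1}e^{\ii\ka|x|}(E_\infty(\hat x)+O(|x|^{-1}))$. By the Stratton--Chu
formula \cite{CK} and the symmetry of $\Lambda$,
\begin{equation}\label{rep}
q\cdot(\cR v)(x)=\langle f_{G_{x,q}},v\rangle,\qquad
4\pi\,q\cdot(\cR v)_\infty(\hat x)=\langle f_{E_{-\hat x,q}},v\rangle .
\end{equation}
Rellich's lemma therefore shows that
\begin{equation}\label{dense}
\text{the fields $f_{E_{d,p}}$, $d\in\Sp^2$, $p\in\R^3$, span a dense subspace of $\HD$.}
\end{equation}

\subsection{The mathematical formulation}

The body has a real density $\rho\in L^\infty(D)$ and a real stiffness tensor
$\mathcal C=(C_{ijkl})\in L^\infty(D)$. We assume $C_{ijkl}=C_{klij}=C_{jikl}$ and
$\sum C_{ijkl}a_{ij}a_{kl}\ge c_0\sum a_{ij}^2$ for real symmetric $(a_{ij})$, with $c_0>0$.
The traction is $Tu=(\mathcal C:\na u)\nu$. The body is isotropic if
$\mathcal C:\na u=\la(\dive u)I+2\mu e(u)$, where $e(u)$ is the symmetric part of $\na u$. In
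that case $\mu$ and $3\la+2\mu$ have positive lower bounds.

Fix a frequency $\om>0$ with wave number $\ka>0$, and let $b_1,b_2\in\C\setminus\{0\}$. Given
an incident field $E^i$, we seek $u\in{\bm H}^1(D)$ and $E=E^i+E^s$, with $E^s$ radiating and
locally in $H(\curl)$ up to $\pa D$, such that
\begin{equation}\label{model}
\begin{cases}
\na\cdot(\mathcal C:\na u)+\om^2\rho u=0&\text{in }D,\\
\curl E=\ii\ka H,\quad\curl H=-\ii\ka E&\text{in }D^c,\\
Tu=b_1\nu\times H,\quad\nu\times u=b_2\nu\times E&\text{on }\pa D .
\end{cases}
\end{equation}
From now on $u$ is divided by $b_2$. The transmission conditions become
\begin{equation}\label{trans}
\alpha Tu=-\nu\times\curl E,\qquad\nu\times u=\nu\times E,\qquad\alpha:=-\ii\ka b_2/b_1 .
\end{equation}
The conditions on $b_1,b_2$ in \cite{ZYZ} say exactly that $\alpha>0$. The problem involves
only the products $\alpha\mathcal C$ and $\alpha\rho$, so nothing more can be recovered about
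the material. The far-field pattern of $E^s$ for $E^i=E_{d,p}$ is denoted by
$E_\infty(\hat x,d,p)$. The magnetic pattern $H_\infty=\hat x\times E_\infty$ carries the same
information.

\section{The well-posedness of the interaction problem}\label{sec3}

Define symmetric bilinear forms on ${\bm H}^1(D)$ by
\[
a(u,v)=\int_D\big((\mathcal C:\na u):\na v-\om^2\rho\,u\cdot v\big)\dd x,\qquad
\cA(u,v)=\alpha\,a(u,v)+\langle\Lambda u,v\rangle .
\]
We also write $\cA$ for the associated operator from ${\bm H}^1(D)$ to its dual. By
\eqref{trans}, the weak form of \eqref{model} is
\begin{equation}\label{weak}
\cA u=f_{E^i},\qquad E^s=\cR(u-E^i).
\end{equation}
The Jones-type modes form the space
\[
\cJ=\{v\in{\bm H}^1(D):\ \nu\times v=0,\ a(v,\cdot)=0\}\subset\ker\cA .
\]
We call the body \emph{admissible} if $\cA$ is a Fredholm operator and \eqref{weak} is solvable
for every plane wave. The space $\cJ$ need not be trivial.

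\begin{theorem}\label{thm:direct}
{\rm(a)} For an admissible body, $\ker\cA=\cJ$. Every functional $\ell$ on ${\bm H}^1(D)$ that
vanishes on $\cJ$ equals $\cA u$ for some $u$ which depends linearly and boundedly on $\ell$.
In particular, \eqref{weak} is solvable for all $E^i\in\mathcal M$, the field $E^s$ is unique,
and for this choice of $u$,
\begin{equation}\label{apriori}
\|u\|_{{\bm H}^1(D)}+\|E^s\|_{H(\curl,\Omega_R)}\le C\|E^i\|_{H(\curl,D)} .
\end{equation}

{\rm(b)} If $\alpha>0$, the body is admissible at every frequency. The same is true for all
$\alpha$ in $\C\setminus(-\infty,0]$ outside a discrete subset.
\end{theorem}

\begin{proof}
(a) If $\cA$ is Fredholm, then by symmetry its range is the annihilator of its kernel. By
\eqref{dense}, solvability for all plane waves is then equivalent to $\nu\times v=0$ for all
$v\in\ker\cA$, that is, to $\ker\cA=\cJ$. The remaining assertions follow, because
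$\langle f,v\rangle=0$ and $\cR v=0$ for $f\in\HD$ and $v\in\cJ$.

(b) Let $\hat v\in{\bm H}^1_0(B_R)$ be a bounded linear extension of $v\in{\bm H}^1(D)$, and
let $\chi\in C_c^\infty(B_R)$ equal $1$ near $\ov D$. The field $\chi\cR v-\hat v$ has zero
tangential trace on $\pa\Omega_R$, and its curl and divergence are bounded in $L^2(\Omega_R)$
by $C\|v\|_{{\bm H}^1(D)}$. By Weber's compactness theorem \cite{Weber} and interior
regularity, $\cR$ is compact from ${\bm H}^1(D)$ into $L^2(\Omega_R)^3$, and into $C^1$ near
$\pa B_R$. By \eqref{green}, $\cA(u,\ov v)$ thus differs by a compact form from
\[
\alpha\int_D\big((\mathcal C:\na u):\na\ov v+u\cdot\ov v\big)\dd x
+\int_{\Omega_R}\curl\cR u\cdot\curl\ov{\cR v}\dd x .
\]
Let $\alpha=|\alpha|e^{\ii\vartheta}$ with $|\vartheta|<\pi$. After multiplication by
$e^{-\ii\vartheta/2}$ this form is coercive, by Korn's inequality. So $\cA$ is Fredholm of
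index zero.

If $\alpha>0$ and $v\in\ker\cA$, then $\I\langle\Lambda v,\ov v\rangle=0$. By \eqref{green},
$\cR v$ carries no energy flux through $\pa B_R$. Rellich's lemma gives $\cR v=0$, so
$v\in\cJ$ and the body is admissible. The last assertion follows from the analytic Fredholm
theorem for the family induced by $\cA$ on ${\bm H}^1(D)/\cJ$.
\end{proof}

\section{Uniqueness of the inverse problem}\label{sec4}

In this section $(D,\mathcal C,\rho,\alpha)$ and
$(\wi D,\wi{\mathcal C},\wi\rho,\wi\alpha)$ are two admissible bodies, with the same $\om$
and $\ka$. A tilde marks the objects that belong to the second one.

\subsection{Uniqueness in recovering the shape}

\begin{theorem}\label{thm:shape}
Fix $p,q\in\R^3\setminus\{0\}$. If
$q\cdot E_\infty(\hat x,d,p)=q\cdot\wi E_\infty(\hat x,d,p)$ for all $(\hat x,d)$ in a
nonempty open subset of $\Sp^2\times\Sp^2$, then $D=\wi D$.
\end{theorem}

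\begin{proof}
\emph{Step 1: passage to dipoles.} For $E_1,E_2\in\mathcal M$ put
$\mathcal B(E_1,E_2)=\langle f_{E_2},u_1-E_1\rangle$, where $\cA u_1=f_{E_1}$. This is a
bounded bilinear form on $\mathcal M$. By \eqref{rep},
\[
4\pi\,q\cdot E_\infty(\hat x,d,p)=\mathcal B(E_{d,p},E_{-\hat x,q}).
\]
The right side is analytic in $(\hat x,d)$, so the data agree on all of $\Sp^2\times\Sp^2$.
Again by \eqref{rep}, the function $g(x,z)=\mathcal B(G_{z,p},G_{x,q})$ equals
$q\cdot E^s(x)$ for the incident field $G_{z,p}$. It is smooth on $D^c\times D^c$.

The map $z\mapsto G_{z,p}$ is an $\mathcal M$-valued radiating solution of the Helmholtz
equation with far-field pattern $E_{-\hat z,p}/4\pi$. We apply Rellich's lemma first to
$z\mapsto\mathcal B(G_{z,p},E_{-\hat x,q})$ and then to $x\mapsto g(x,z)$. This gives
$g=\wi g$ on $G_0\times G_0$, where $G_0$ is the unbounded component of $D^c\cap\wi D^c$.

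\emph{Step 2: choice of a boundary point.} Suppose $D\ne\wi D$. If $\pa G_0$ were contained in
both $\ov D$ and $\ov{\wi D}$, connectedness would give $D^c=G_0=\wi D^c$. So, after
exchanging the bodies if necessary, some point of $\pa G_0\cap\pa D$ lies outside
$\ov{\wi D}$. It has a bounded neighbourhood $\mathcal U$ at positive distance from $\wi D$
such that $\mathcal U\setminus\ov D$ is connected, and hence contained in $G_0$. Then
\begin{equation}\label{gbound}
|g(x,z)|=|\wi g(x,z)|\le C,\qquad x,z\in\mathcal U\setminus\ov D .
\end{equation}
By Rademacher's theorem, $\pa D$ has a tangent plane at some $z_*\in\mathcal U\cap\pa D$. Let
$\nu_*$ be the outward normal there and put $z_\delta=z_*+\delta\nu_*$. For small $\delta>0$
we have ${\rm dist}(z_\delta,D)\ge\delta/2$. Hence
$\|G_{z_\delta,p}\|_{H(\curl,D)}\le C\delta^{-3/2}$.

\emph{Step 3: blow-up.} Let $(u_\delta,E^s_\delta)$ be the solution for
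$E^i=G_{z_\delta,p}$. Put $F_\delta=E^s_\delta$ in $D^c$ and
$F_\delta=u_\delta-G_{z_\delta,p}$ in $D$. The tangential traces match, so \eqref{apriori}
gives $\|F_\delta\|_{H(\curl,B_R)}\le C\delta^{-3/2}$. The rescaled fields
$F^\delta(y)=\delta^3F_\delta(z_*+\delta y)$ are defined on balls exhausting $\R^3$, and
\[
\|F^\delta\|_{L^2}\le C,\qquad\|\curl F^\delta\|_{L^2}\le C\delta .
\]
A subsequence converges weakly to a curl-free field in $L^2(\R^3)^3$. This limit is $\na\psi$
for some $\psi\in L^6(\R^3)\cap H^1_{\rm loc}(\R^3)$.

In the half-space $y\cdot\nu_*>0$, the bound \eqref{gbound} gives $q\cdot\na\psi=0$. A line
parallel to $q$ that meets this half-space does so in a set of infinite length. Since
$\psi\in L^6$, it follows that $\psi=0$ there.

In the half-space $y\cdot\nu_*<0$, the $L^6$ norm of $\delta^3u_\delta(z_*+\delta y)$ on
compact sets is $O(\delta)$, by \eqref{apriori} and Sobolev's inequality. Moreover,
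\[
\delta^3G_{z_\delta,p}(z_*+\delta y)\to\na\varphi(y),\qquad
\varphi(y)=-\frac{p\cdot(y-\nu_*)}{4\pi\ka^2|y-\nu_*|^3}.
\]
Both $\psi$ and $\varphi$ are in $L^6$ of this half-space, so $\psi=-\varphi$ there. The two
traces of $\psi$ agree, and therefore $p\cdot(y-\nu_*)=0$ for all $y\perp\nu_*$. This forces
$p=0$, a contradiction.
\end{proof}

In view of Theorem \ref{thm:direct}(b), this contains \cite[Theorem 4.2]{ZYZ}.

\subsection{Recovery of the material at the boundary}

For the rest of this section we assume that
\begin{equation}\label{same}
E_\infty(\hat x,d,p)=\wi E_\infty(\hat x,d,p)\qquad\text{for all }\hat x,d\in\Sp^2,\ p\in\R^3 .
\end{equation}
Then $D=\wi D$. Introduce the space of solutions of the Navier equation with tangential
traction,
\[
\cS=\{u\in{\bm H}^1(D):a(u,\cdot)\in\HD\}=\{u\in{\bm H}^1(D):\cA u\in\HD\}.
\]

\begin{lemma}\label{lem:orth}
We have $\alpha\,a(u,v)=\wi\alpha\,\wi a(u,v)$ for all $u\in\cS$ and $v\in\wi\cS$.
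\end{lemma}

\begin{proof}
For $f\in\HD$ let $\cA u_f=f=\wi\cA\wi u_f$. The tangential traces of $u_f$ and $\wi u_f$
depend only on $f$, and they do so continuously. They agree for $f=f_{E_{d,p}}$, by
\eqref{same} and Rellich's lemma. By \eqref{dense} they agree for all $f$. Now let $\cA u=f$
and $\wi\cA v=g$. Then
\[
\cA(u,v)=\langle f,v\rangle=\langle f,u_g\rangle=\cA(u,u_g)=\langle g,u\rangle=\wi\cA(u,v),
\]
and the terms containing $\Lambda$ cancel.
\end{proof}

Where both bodies are isotropic we write
\[
\dot\la=\alpha\la-\wi\alpha\wi\la,\qquad\dot\mu=\alpha\mu-\wi\alpha\wi\mu,\qquad
\dot\rho=\alpha\rho-\wi\alpha\wi\rho .
\]
Recall that a point of a surface is umbilic if its two principal curvatures coincide.

\begin{theorem}\label{thm:bdry}
Assume \eqref{same}. Let $\G$ be an open $C^\infty$ piece of $\pa D$ near which both bodies
are isotropic, with coefficients smooth up to $\G$. Then $\dot\la$ and $\dot\mu$ vanish on
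$\G$. If $\G$ has no umbilic point, or if one of $\dot\mu,\dot\rho$ vanishes identically near
$\G$, then $\dot\la$, $\dot\mu$ and $\dot\rho$ vanish to infinite order on $\G$.
\end{theorem}

\begin{proof}
Use coordinates $x=y-t\nu(y)$ with $y\in\G$ and $t\ge0$, and put ${\bm n}=\na t$. Given
$y_0\in\G$, choose a real function $\phi$ on $\G$ near $y_0$ such that $\xi=\na_\G\phi$ has
length one; for instance, take the signed distance to a curve through $y_0$. Put
$\eta={\bm n}\times\xi$. The vector $\eta(y_0)$ can be any unit tangent vector. Let $\chi$ be
a real test function on $\G$ supported near $y_0$. We extend $\phi,\xi,\eta,\chi$ so that
they are independent of $t$.

\emph{Step 1: boundary layers.} Let $L_0$ and $T_0$ be the Lam\'e and traction operators with
coefficients frozen at $y$ and with $\na$ replaced by $\ii\xi+{\bm n}\pa_\tau$. We have
$\det L_0=\mu^2(\la+2\mu)(\pa_\tau^2-1)^3$. Hence $L_0$ maps the class of vector polynomials
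in $\tau$ times $e^{-\tau}$ onto itself, with a three-dimensional kernel. By the energy
identity, $T_0|_{\tau=0}$ is injective on this kernel. So the problem $L_0U=F$,
$T_0U|_{\tau=0}=f$ is uniquely solvable in this class, smoothly in $y$.

Direct computation shows that the profiles
\begin{align}
U_0&=\chi e^{-\tau}\eta,\label{SH}\\
U_0&=\chi e^{-\tau}\big[(\tau-\tfrac12\varkappa)(\ii\xi-{\bm n})+(1-\varkappa){\bm n}\big],
\qquad\varkappa=\frac{2(\la+2\mu)}{\la+\mu}\Big|_{\G},\label{SV}
\end{align}
satisfy $L_0U_0=0$ and ${\bm n}\cdot T_0U_0|_{\tau=0}=0$. Starting from either one, put
\[
u_h=\chi_0(t)e^{\ii\phi/h}\sum_{j=0}^Nh^jU_j(y,t/h),
\]
where $\chi_0$ is a cutoff equal to $1$ near $t=0$. Expand the coefficients of the equation in
$t=h\tau$ and determine $U_1,\dots,U_N$ successively from the model problem. Then $u_h$
satisfies the Navier equation up to $O(h^{N-1})$, and $Tu_h=f_h+O(h^N)$, where
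$f_h=h^{-1}e^{\ii\phi/h}T_0U_0|_{\tau=0}$ is smooth and tangential. Thus
\[
\alpha\,a(u_h,\cdot)=\alpha f_h+r_h,\qquad\|r_h\|_{{\bm H}^1(D)'}=O(h^{N-1}).
\]
Both $a(u_h,\cdot)$ and $f_h$ vanish on $\cJ$, and hence so does $r_h$. By Theorem
\ref{thm:direct}(a) there is $w_h=O(h^{N-1})$ in ${\bm H}^1(D)$ with $\cA w_h=-r_h$. Then
$\alpha\,a(u_h+w_h,\cdot)=\alpha f_h-\Lambda w_h$, so $u_h+w_h\in\cS$.

Let $v_h$ be the complex conjugate of the corresponding field for the second body. It can be
corrected in the same way to an element of $\wi\cS$. The ${\bm H}^1$ norms of $u_h$ and $v_h$
are $O(h^{-1/2})$. Given an integer $m\ge0$, take $N=m+3$ and drop the index $h$. Lemma
\ref{lem:orth} gives
\begin{equation}\label{ident}
\int_D\big(\dot\la\dive u\dive v+2\dot\mu\,e(u):e(v)-\om^2\dot\rho\,u\cdot v\big)\dd x
=O(h^{m+1}).
\end{equation}

Write $O_j$ for a function bounded by $Ch^j(1+t/h)^Ce^{-t/h}$. Then $t^iO_j=O_{i+j}$ and
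$\int_DO_j\dd x=O(h^{j+1})$. If $b=t^jb_j(y)+O(t^{j+1})$, then
\begin{equation}\label{lap}
\int_Db\,\chi^2e^{-2t/h}\dd x=j!\,(h/2)^{j+1}\int_\G b_j\chi^2\dd s+O(h^{j+2}).
\end{equation}
So $b_j=0$ near $y_0$ if the left side is $o(h^{j+1})$ for every $\chi$.

We prove by induction that
\begin{equation}\label{ind}
\dot\la=O(t^m),\qquad\dot\mu=O(t^m),\qquad\dot\rho=O(t^{\max(m-2,0)})
\end{equation}
for all $m$. This is trivial for $m=0$. Assume it for some $m$, and denote Taylor coefficients
in $t$ by subscripts.

\emph{Step 2: $\dot\mu$ and $\dot\rho$.} Take the profile \eqref{SH}. With
$(\na u)_{ij}=\pa_ju_i$ we have
\[
u=\chi e^{(\ii\phi-t)/h}\eta+O_1,\qquad
\na u=h^{-1}\chi e^{(\ii\phi-t)/h}\,\eta\otimes(\ii\xi-{\bm n})+O_0,
\]
and the complex conjugate expressions for $v$. Since $\eta$ is orthogonal to $\xi$ and
${\bm n}$,
\begin{equation}\label{small}
\dive u=O_0,\qquad{\bm n}\cdot u=O_1,\qquad(v\cdot\na)u=O_0,
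\end{equation}
and the same holds with $u$ and $v$ exchanged. So the term with $\dot\la$ in \eqref{ident} is
$O(h^{m+1})$. Also $2e(u):e(v)=2h^{-2}\chi^2e^{-2t/h}+O_{-1}$. If $m\le1$, the term with
$\dot\rho$ is $O(h)=o(h^{m-1})$, and \eqref{lap} gives $\dot\mu_m=0$.

Now let $m\ge2$. Then $\dot\mu$ and $\na\dot\mu$ vanish on $\G$, so the integrations by parts
below have no boundary terms. We write $\simeq$ for equality up to $O(h^{m+1})$. With
summation over repeated indices,
\[
\int_D2\dot\mu\,e(u):e(v)=I_1+I_2,\qquad I_1=\int_D\dot\mu\,\na u:\na v,\qquad
I_2=\int_D\dot\mu\,\pa_iu_j\,\pa_jv_i .
\]
First,
\[
I_1=\frac12\int_D(\Delta\dot\mu)\,u\cdot v-\frac12\int_D\dot\mu\,(\Delta u\cdot v+u\cdot\Delta v).
\]
Up to $O(h^{N-1})$, the Navier equation reads
\[
-\mu\Delta u=(\na\mu\cdot\na)u+(\la+\mu)\na\dive u+(\dive u)\na\la+(\na u)^{\top}\na\mu
+\om^2\rho u .
\]
Multiply it by $\dot\mu v/\mu$. By \eqref{small}, the last three terms contribute $O_m$. The
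second term contributes $O_m$ after an integration by parts, since \eqref{small} gives
$\dive(bv)=O_m$ for every smooth $b=O(t^m)$. Hence
\[
-\int_D\dot\mu\,\Delta u\cdot v\simeq\int_D\dot\mu\,\big((\na\log\mu\cdot\na)u\big)\cdot v .
\]
The same holds with $u,v$ exchanged and $\wi\mu$ in place of $\mu$. There we may replace
$\wi\mu$ by $\mu$, because $\na\log(\wi\mu/\mu)=O(t^{m-1})=O(t)$. Adding the two relations and
integrating by parts, we get
\[
I_1\simeq\frac12\int_D\big(\Delta\dot\mu-\dive(\dot\mu\na\log\mu)\big)\,u\cdot v .
\]
Next, integrating by parts and using \eqref{small},
\[
I_2=\int_D\big(\na^2\dot\mu(u,v)+(v\cdot\na\dot\mu)\dive u+\dive(\dot\mu u)\dive v\big)
\simeq\int_D\na^2\dot\mu(u,v).
\]
The normal-normal entry of $\na^2\dot\mu$ is $O(t^{m-2})$, and the mixed entries are
$O(t^{m-1})$. By \eqref{small} they contribute $O_m$. The tangential block is
$mt^{m-1}\dot\mu_m\mathsf S+O(t^m)$, where $\mathsf S=\na^2t|_\G$ is, up to sign, the second
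fundamental form. So \eqref{ident} becomes
\begin{equation}\label{key}
\int_D\big(\mathcal Q+mt^{m-1}\dot\mu_m\,\mathsf S(\eta,\eta)\big)\,u\cdot v\dd x\simeq0,\qquad
\mathcal Q=\tfrac12\Delta\dot\mu-\tfrac12\dive(\dot\mu\na\log\mu)-\om^2\dot\rho .
\end{equation}
Here $u\cdot v=\chi^2e^{-2t/h}+O_1$. The function $\mathcal Q=O(t^{m-2})$ does not depend on
$\phi$. Applying \eqref{lap} at order $h^{m-1}$ and then at order $h^m$, we obtain
\begin{equation}\label{two}
\mathcal Q_{m-2}=\tfrac12m(m-1)\dot\mu_m-\om^2\dot\rho_{m-2}=0,\qquad
\mathcal Q_{m-1}+m\dot\mu_m\,\mathsf S(\eta,\eta)=0
\end{equation}
on $\G$, for every unit tangent vector $\eta$. At a non-umbilic point $\mathsf S(\eta,\eta)$
depends on $\eta$. The second equation then gives $\dot\mu_m=0$, and the first gives
$\dot\rho_{m-2}=0$. If $\dot\mu$ or $\dot\rho$ vanishes identically, the first equation alone
gives both conclusions.

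\emph{Step 3: $\dot\la$.} Take the profile \eqref{SV}. Now
\[
\dive u\dive v=h^{-2}(\varkappa-2)(\wi\varkappa-2)\chi^2e^{-2t/h}+O_{-1},
\]
and $\varkappa-2=2\mu/(\la+\mu)>0$, and likewise for $\wi\varkappa$. By Step 2, the terms with
$\dot\mu$ and $\dot\rho$ in \eqref{ident} are $O(h^m)$. So \eqref{lap} gives $\dot\la_m=0$,
and \eqref{ind} holds for $m+1$. The steps $m=0,1$ used none of the additional hypotheses,
which also proves the first assertion.
\end{proof}

\subsection{Uniqueness in recovering the material}

We call an open piece of $\pa D$ \emph{nowhere analytic} if it is not a real-analytic surface
near any of its points. This property is generic, in the sense of Baire, among $C^\infty$
surfaces. The next lemma says that on such a piece five of the six Cauchy data suffice for
unique continuation.

\begin{lemma}\label{lem:ucp}
Let $\G$ be a nowhere analytic $C^\infty$ piece of $\pa D$. Let the body be isotropic near
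$\G$, with $\la,\mu,\rho$ real-analytic in a neighbourhood of $\G$ in $\R^3$. If an
${\bm H}^1$ solution $w$ of the Navier equation near $\G$ satisfies $Tw=0$ and $\nu\times w=0$
on $\G$, then $w=0$ near $\G$.
\end{lemma}

\begin{proof}
We may assume that $w$ is real. By elliptic regularity it is smooth up to $\G$. If $w=0$ on
$\G$, its extension by zero solves an elliptic system with analytic coefficients, and so
vanishes near $\G$.

Otherwise, choose coordinates centred at a point of $\G$ where $w\neq0$, such that locally
$D=\{x_3<g(x')\}$ with $g(0)=0$ and $\na g(0)=0$. Then $w_3(0)\ne0$, and $\na g=-w'/w_3$ on
$\G$, where $w'=(w_1,w_2)$. Let $G$ be harmonic in a small half-ball in $\{y_3<0\}$, with
$G(y',0)=g(y')$. Subtracting a multiple of $y_3$, we arrange $\na G(0)=0$. Then
$y\mapsto(y',y_3+G(y))$ is a smooth local diffeomorphism that flattens $\G$. Put
$W(y)=w(y',y_3+G(y))$.

The pair $(G,W)$ is a smooth solution of a nonlinear second-order system with analytic
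structure functions. The interior equations are $\Delta G=0$ and the transformed Navier
equation. The boundary conditions on $y_3=0$ are the transformed condition $Tw=0$ and
\[
\Delta'G+\dive'(W'/W_3)=0,
\]
where primes refer to the first two variables. Give all unknowns the same weight. The
principal part of the linearization at the origin then has the triangular form
\[
\Delta\dot G=0,\quad L\dot W+\mathsf B_2\dot G=0\quad(y_3<0),\qquad
\Delta'\dot G=0,\quad T\dot W+\mathsf B_1\dot G=0\quad(y_3=0).
\]
Here $L$ and $T$ are the Lam\'e and traction operators with frozen coefficients, and
$\mathsf B_j$ has order $j$. This system is elliptic. Consider a solution that decays as
$y_3\to-\infty$ and depends on $y'$ through $e^{\ii\xi\cdot y'}$ with $\xi\ne0$. The two
equations for $\dot G$ give $\dot G=0$, and then $\dot W=0$ by the energy identity. So the
complementing condition holds.

By Morrey's theorem (\cite[Section 6.8]{Morrey}, see also \cite{KNS}), a smooth solution of an
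analytic elliptic system with analytic complementing conditions on a flat boundary is analytic
up to that boundary. Hence $g$ is analytic near $0$, a contradiction.
\end{proof}

We also use the following result \cite[Theorem 1.1]{DDDZ}. Let $\Omega\subset\R^3$ be a
bounded $C^9$ domain and $\om>0$. Consider two real triples $(\la,\mu,\rho)$ in
$C^{16}(\ov\Omega)^2\times C^{15}(\ov\Omega)$ with $\mu$, $3\la+2\mu$ and $\rho$ positive on
$\ov\Omega$. Suppose that for both of them the Dirichlet problem for the Navier equation at
frequency $\om$ is uniquely solvable. If their displacement-to-traction maps agree, then the
triples agree.

\begin{theorem}\label{thm:mat}
Let two admissible isotropic bodies with $C^\infty$ boundaries satisfy \eqref{same}. Then
$D=\wi D$, and
\[
(\alpha\la,\alpha\mu,\alpha\rho)=(\wi\alpha\wi\la,\wi\alpha\wi\mu,\wi\alpha\wi\rho)
\quad\text{in }D
\]
in each of the following cases.
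\begin{enumerate}
\item[{\rm(a)}] The coefficients are constant.
\item[{\rm(b)}] $D$ is not a ball, and the coefficients are real-analytic on $\ov D$ except
at finitely many points of $D$.
\item[{\rm(c)}] $\pa D$ has a nonempty nowhere analytic piece, the coefficients belong to
$C^{16}(\ov D)$ and are real-analytic in a neighbourhood of $\pa D$, and the densities are
positive on $\ov D$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), the first assertion of Theorem \ref{thm:bdry} gives $\dot\mu\equiv0$, and then the
second applies.

The surface $\pa D$ is connected, because $D$ and $D^c$ are. If all its points are umbilic, it
is a sphere. So in cases (b) and (c) it has a nonempty open piece without umbilic points, on
which $\dot\la,\dot\mu,\dot\rho$ vanish to infinite order. Analytic continuation proves (b).

In case (c), put $D_s=\{x\in D:{\rm dist}(x,\pa D)>s\}$. Fix $s_0>0$ so small that $D_s$ is a
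smooth domain for $s\le s_0$ and the coefficients are analytic on the connected collar
$\ov D\setminus D_{s_0}$. Then $\dot\la=\dot\mu=\dot\rho=0$ on the collar. In particular
$\alpha/\wi\alpha>0$, and after rescaling the second triple we may assume $\alpha=\wi\alpha$.

For either body, the homogeneous Dirichlet problem in $D_s$ has a nonzero solution for only
finitely many $s<s_0$. Otherwise, take infinitely many real solutions $w_j$ for distinct
values of $s$, and extend them by zero. They are linearly independent, by unique continuation
for the Lam\'e system \cite{LNUW}. As the domains are nested, $a(w_i,w_j)=0$ for all $i,j$. By
Korn's inequality the ${\bm H}^1$ and $L^2$ norms are then equivalent on their span, which
contradicts the compactness of the embedding. So we can fix $\Omega=D_s$, with $s<s_0$, in
which both Dirichlet problems are uniquely solvable.

We claim that every solution $u\in{\bm H}^1(\Omega)$ of the Navier equation is a limit in
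${\bm H}^1(D_{s_0})$ of elements of $\cS$. Let $\ell\in{\bm H}^1(D_{s_0})'$ vanish on $\cS$.
Since $\cJ\subset\cS$, there is $w\in{\bm H}^1(D)$ with $\cA(w,v)=\ell(v|_{D_{s_0}})$ for all
$v$. For $f\in\HD$ and $\cA u_f=f$,
\[
\langle f,w\rangle=\cA(u_f,w)=\ell(u_f)=0 .
\]
So $\nu\times w=0$, and therefore $\alpha\,a(w,\cdot)=\ell$. Thus $w$ solves the Navier
equation in $D\setminus\ov{D_{s_0}}$, with $Tw=0$ and $\nu\times w=0$ on $\pa D$. By Lemma
\ref{lem:ucp} and analyticity, $w=0$ in $D\setminus\ov{D_{s_0}}$. Hence
$w\in{\bm H}^1_0(\Omega)$ and $\ell(u)=\alpha\,a(w,u)=0$. The claim follows from the
Hahn--Banach theorem.

The same holds for the second body. As the coefficients agree outside $D_{s_0}$, the identity
of Lemma \ref{lem:orth} extends to all solutions $u$ and $v$ of the two Navier equations in
$\Omega$. This says that the two displacement-to-traction maps on $\pa\Omega$ agree. The
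theorem of \cite{DDDZ} quoted above completes the proof.
\end{proof}

\section{Non-uniqueness of the material in a ball}\label{sec5}

On a sphere, \eqref{two} no longer separates $\dot\mu$ from $\dot\rho$. We now show that this
reflects a real loss of information. By dilation it suffices to treat the unit ball.

\begin{theorem}\label{thm:ball}
Let $D$ be the unit ball, let $\om,\ka,\alpha>0$, and let $k\in\mathbb N$. There are two
triples $(\la_\pm,\mu_\pm,\rho_\pm)$ of positive radial functions in $C^k(\ov D)$,
real-analytic on $\ov D\setminus\{0\}$, such that
\[
\mu_+=\mu_-=1\ \text{ on }\pa D,\qquad\mu_+\not\equiv\mu_-,
\]
and the two bodies have the same far-field pattern $E_\infty(\hat x,d,p)$ for all $\hat x$,
$d$ and $p$.
\end{theorem}

The two triples are not proportional, and their Taylor series at $\pa D$ differ. So the ball
cannot be included in Theorem \ref{thm:mat}(b), and the umbilic points cannot be included in
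Theorem \ref{thm:bdry}. In the proof we choose $\rho$ in terms of $\mu$ so that the toroidal
modes do not see the perturbation. We then choose $\la$ so that the spheroidal modes match.

\subsection{A family of radial materials}

Let $n$ be a large integer, and put $\gamma=2n+\frac32>k+2$ and $\beta=2n+2$. Let
\[
\Sigma=\{t\in\C:\Rt t>-1,\ |\I t|<1\},\qquad
\mathfrak m(t)=e^{-\gamma\Rt t}(2+\Rt t)^{-2}.
\]
Let $\cX$ be the real Banach space of holomorphic functions on $\Sigma$ that are real on the
real axis, with the norm $\sup_\Sigma|f|/\mathfrak m$. The convolution
$(f*g)(t)=t\int_0^1f(st)g((1-s)t)\dd s$ is a bounded bilinear operation on $\cX$, because
$\Sigma$ is convex and
\[
|t|\int_0^1(2+s\Rt t)^{-2}(2+(1-s)\Rt t)^{-2}\dd s\le C(2+\Rt t)^{-2}.
\]
Let $\cY$ be the space of Laplace transforms
$\hat f(\zeta)=\int_0^\infty f(t)e^{-\zeta t}\dd t$, $\Rt\zeta>-\gamma$, with the norm of
$f\in\cX$. Then $\cY_1=\R\oplus\cY$ is an algebra with continuous multiplication, and $\cY$ is
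an ideal in it. The norm of $\cY_1$ controls the supremum over $\zeta\ge0$. Since
$e^{-\beta t}\in\cX$, we have
\[
\frac1{\zeta+\beta}\in\cY,\qquad
\varpi(\zeta):=\prod_{j=0}^n\frac{\zeta+2j}{\zeta+\beta}\in\cY_1 .
\]

For small parameters $(\sigma,c,\vep)\in\cX\times\R^N\times\R$, define functions of $r=|x|$ by
\begin{equation}\label{family}
\begin{gathered}
\mu=1+r^{\beta+2}(1-r^2)^2\sum_{j=1}^Nc_jr^{2j},\qquad
\theta:=\frac1{\la+2\mu}=\frac13+r^{-2}\sigma(-\log r),\\
\varrho:=\om^2\rho=\vep\mu+\sqrt\mu\,(\sqrt\mu)''+\frac{2\mu'}r .
\end{gathered}
\end{equation}
Then $\mu(1)=1$ and $\mu'(1)=0$. The functions $\la$ and $\mu$ are close to $1$, and $\mu$ and
$\rho$ are analytic on $\ov D$. The function $\la$ is analytic on $\ov D\setminus\{0\}$. By
Cauchy's estimates, the $j$th derivative of $\theta-\frac13$ is $O(r^{\gamma-2-j})$, so
$\la\in C^k(\ov D)$. If $\vep>0$ and $|c|$ is small compared with $\vep$, then $\rho>0$.

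Expanding the derivatives shows that the Navier equation is equivalent to
\begin{equation}\label{nav2}
\na\big[(\la+2\mu)\dive u+2u\cdot\na\mu\big]-\curl(\mu\curl u)
=2(\dive u)\na\mu+(2\na^2\mu-\varrho)u .
\end{equation}
Let $Y$ be a spherical harmonic of degree $l\ge1$, and let $\na_S$ be the gradient on $\Sp^2$.

\emph{Toroidal modes.} For $u=\frac{g(r)}{r\sqrt\mu}\,\hat x\times\na_SY$, equation
\eqref{nav2} becomes
\[
-g''+\Big[\frac{l(l+1)}{r^2}+\frac{(\sqrt\mu)''}{\sqrt\mu}+\frac{2\mu'}{r\mu}
-\frac\varrho\mu\Big]g=0 .
\]
By \eqref{family} the bracket equals $l(l+1)r^{-2}-\vep$. For $\vep>0$ the regular solution is
$g=\sqrt r\,J_{l+1/2}(\sqrt\vep\,r)$. On $\pa D$ we have
\begin{equation}\label{tor}
u=g(1)\,\hat x\times\na_SY,\qquad Tu=(g'(1)-2g(1))\,\hat x\times\na_SY .
\end{equation}
This pair is nonzero and does not depend on $(\sigma,c)$.

\emph{Spheroidal modes.} Put
\[
u=UY\hat x+l^{-1}V\na_SY,\qquad\mu\curl u=l^{-1}W\hat x\times\na_SY,\qquad\dive u=ZY,
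\]
and write the bracket in \eqref{nav2} as $PY$. Then $Z=\theta(P-2\mu'U)$, and \eqref{nav2}
becomes
\begin{align*}
rU'&=-2U+(l+1)V+rZ,&rP'&=-(l+1)W-\vep rU+F_1,\\
rV'&=lU-V+rW/\mu,&rW'&=-lP-W-\vep rV+F_2,
\end{align*}
where $F_1=2r\mu'Z+r(2\mu''-\varrho+\vep)U$ and $F_2=(2\mu'-r(\varrho-\vep))V$. On $\pa D$,
\begin{equation}\label{trac}
Tu=T_1Y\hat x+l^{-1}T_2\na_SY,\qquad T_1=P-4U+2(l+1)V,\quad T_2=W+2lU-2V .
\end{equation}
In the variables
\[
y_1=r(U+V),\qquad y_2=P-W-\vep y_1,\qquad y_3=r(U-V),\qquad y_4=P+W,
\]
the system reads
\begin{equation}\label{sys}
\begin{aligned}
ry_1'&=ly_1-y_3+r^2(Z+W/\mu),\\
ry_2'&=ly_2-\vep r^2(Z+W/\mu)+F_1-F_2,\\
ry_3'&=-(l+1)y_3+r^2(Z-W/\mu),\\
ry_4'&=-(l+1)y_4+y_2+F_1+F_2 .
\end{aligned}
\end{equation}

\subsection{Dependence on the degree}

We now allow real $l\ge1$ and put $\zeta=2l+1$.

\begin{lemma}\label{lem:laplace}
Let $n$ be larger than an absolute constant. For $(\sigma,c,\vep)$ near zero, \eqref{sys} has
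solutions $y^{(1)},y^{(2)}$ such that
\[
r^{-l}y^{(1)}\to\varpi(\zeta)(1,0,0,0),\qquad r^{-l}y^{(2)}\to\varpi(\zeta)(0,1,0,1/\zeta)
\qquad\text{as }r\to0 .
\]
As functions of $\zeta$, all the values $y^{(i)}_j(1)$ belong to $\cY_1$, and
$y^{(i)}_3(1)\in\cY$. They depend smoothly on $(\sigma,c,\vep)$ in these spaces.
\end{lemma}

\begin{proof}
Put $r=e^{-t}$, ${\bm Y}=r^{l+1}y$, $\Pi={\rm diag}(1,1,0,0)$ and $Jy=(-y_3,0,0,y_2)$. Then
\eqref{sys} takes the form
\begin{equation}\label{dirac}
-\pa_t{\bm Y}=\zeta\Pi{\bm Y}+Q(t){\bm Y},\qquad Q=J+e^{-2t}M_0+M_1(t),
\end{equation}
where $Q$ does not depend on $\zeta$. The constant matrix $M_0$ is a polynomial in $\vep$, and
$J+e^{-2t}M_0$ is the value of $Q$ at $(\sigma,c)=0$. Each entry of $M_1$ is a sum of bounded
holomorphic multiples of $\sigma(t)$ and of $e^{-\beta t}$. Thus $M_1\in\cX^{4\times4}$, it
depends smoothly on the parameters, and it vanishes at $(\sigma,c)=0$. After shrinking the
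parameter neighbourhood we have
\begin{equation}\label{Qbound}
|Q(t)-J|\le C_0e^{-2\Rt t}\quad\text{on }\Sigma,
\end{equation}
with an absolute constant $C_0$.

\emph{Step 1: a finite Frobenius expansion.} Let ${\bm c}_0$ be $(1,0,0,0)$ or
$(0,1,0,1/\zeta)$. Define ${\bm c}_1,\dots,{\bm c}_n$ by
\[
(\zeta+2j-\zeta\Pi-J){\bm c}_j=M_0{\bm c}_{j-1}.
\]
Solve for the components in the order $2,3,1,4$. Components $1$ and $2$ require division by
$2j$, and components $3$ and $4$ require division by $\zeta+2j$. By induction, ${\bm c}_j$ is
a rational function of $\zeta$ that is bounded at infinity, its third component vanishes at
infinity, and its denominator divides $\prod_{i=0}^j(\zeta+2i)$. So the entries of
$\varpi{\bm c}_j$ are polynomials in $(\zeta+\beta)^{-1}$ and $\vep$, and the third entry lies
in $\cY$.

Put ${\bm Y}^0=\varpi\sum_{j=0}^ne^{-(\zeta+2j)t}{\bm c}_j$. Then ${\bm Y}^0+{\bm Y}^1$ solves
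\eqref{dirac} provided that
\begin{equation}\label{inh}
-\pa_t{\bm Y}^1=\zeta\Pi{\bm Y}^1+Q{\bm Y}^1+{\bm g}\,e^{-\zeta t}
\end{equation}
with ${\bm g}=\varpi\big(e^{-\beta t}M_0{\bm c}_n+M_1\sum_{j}e^{-2jt}{\bm c}_j\big)$. This
${\bm g}$ is a finite sum of elements of $\cX^4$ multiplied by scalars in $\cY_1$. By
linearity it is enough to solve \eqref{inh} for ${\bm g}\in\cX^4$ independent of $\zeta$.

\emph{Step 2: a transformation kernel.} We seek
\begin{equation}\label{kernel}
{\bm Y}^1(t)={\bm f}(t)e^{-\zeta t}+\int_t^\infty K(t,s)e^{-\zeta s}\dd s,\qquad
{\bm f}=\Pi{\bm f}.
\end{equation}
An integration by parts shows that \eqref{inh} holds if
\begin{align}
{\bm f}(t)&=\int_0^\infty\Pi(Q{\bm f}+{\bm g})(t+\tau)\dd\tau,\label{K1}\\
\Pi K(t,s)&=\int_0^\infty\Pi Q(t+\tau)K(t+\tau,s+\tau)\dd\tau,\label{K2}\\
(I-\Pi)K(t,s)&=(I-\Pi)(Q{\bm f}+{\bm g})(s)+\int_t^s(I-\Pi)Q(\tau)K(\tau,s)\dd\tau .\label{K3}
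\end{align}
Indeed, these give $-{\bm f}'+(I-\Pi)K(t,t)=Q{\bm f}+{\bm g}$ and $-\pa_tK-\Pi\pa_sK=QK$.

Below, $C$ denotes absolute constants. Since
$\mathfrak m(t+\tau)\le e^{-\gamma\tau}\mathfrak m(t)$ for $\tau\ge0$, the integral operator in
\eqref{K1} has norm at most $C/\gamma$ on $\cX^4$. So \eqref{K1} is uniquely solvable for
large $n$.

We look for $K$ holomorphic on $\Sigma\times\Sigma$ and real for real arguments, with finite
norm
\[
\|K\|=\sup_{t,s\in\Sigma}\frac{\max(|K_1|,|e^{2t}K_2|,|K_3|,|K_4|)}{\mathfrak m(s)} .
\]
The second row of $J$ is zero. By \eqref{Qbound}, the right side of \eqref{K2} therefore has
norm at most $C\|K\|/\gamma$. In \eqref{K3} we integrate along the segment $[t,s]\subset\Sigma$.
The matrix $J$ contributes only the term $K_2$ there, so the integrand is bounded by
$Ce^{-2\Rt\tau}\|K\|\mathfrak m(s)$. The integral of $e^{-2\Rt\tau}$ over any segment in
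$\Sigma$ is at most $C$. For given $\Pi K$, equation \eqref{K3} is thus a Volterra equation
for $(I-\Pi)K$, and its Neumann series gives
\[
\|(I-\Pi)K\|\le C\big(\|Q{\bm f}+{\bm g}\|_{\cX^4}+\|\Pi K\|\big).
\]
Substituting this solution into \eqref{K2} gives a contraction when $n$ is large.

The operators that we have inverted depend smoothly on the parameters, and hence so do
${\bm f}$ and $K$. Cauchy's estimates justify the differentiations in \eqref{kernel}. Finally,
${\bm Y}^1=O(e^{-(\zeta+\gamma)t})$ as $t\to\infty$, and
\[
{\bm Y}^1(0)={\bm f}(0)+\widehat{K(0,\cdot)}(\zeta),\qquad{\bm f}_3=0 .
\]
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}

For two linear functionals $\ell_1,\ell_2$ of the values at $r=1$, put
\[
[\ell_1,\ell_2]=\ell_1(y^{(1)})\ell_2(y^{(2)})-\ell_1(y^{(2)})\ell_2(y^{(1)}),\qquad
A=[T_1,V],\quad B=[T_1,T_2].
\]
The solution $T_1(y^{(1)})y^{(2)}-T_1(y^{(2)})y^{(1)}$ has $T_1=0$, $V=A$ and $T_2=B$ at $r=1$.
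For integer $l\ge1$ its displacement is bounded and has gradient $O(1/r)$. A point has zero
capacity, so this displacement is a weak solution in ${\bm H}^1(D)$. It satisfies
\begin{equation}\label{sph}
\nu\times u=l^{-1}A\,\hat x\times\na_SY,\qquad Tu=l^{-1}B\,\na_SY\qquad\text{on }\pa D .
\end{equation}

By \eqref{trac} and Lemma \ref{lem:laplace}, $A=[P-4U,V]\in\cY_1$ and
\[
B=2l(l+1)[y_1,y_3]+lB_1+B_0,\qquad B_0,B_1\in\cY_1,\quad[y_1,y_3]\in\cY .
\]
Hence $(\zeta+\beta)^{-2}B\in\cY$. Let $A_\pm,B_\pm$ correspond to the parameters
$(\pm\sigma,\pm c,\vep)$. Then
\[
\Psi(\sigma,c,\vep)=(\zeta+\beta)^{-2}(A_+B_--A_-B_+)
\]
is a smooth map into $\cY$, and it is odd in $(\sigma,c)$.

\emph{Step 1: the case $c=0$, $\vep=0$.} Here \eqref{sys} can be solved explicitly. The first
solution is $y^{(1)}=\varpi r^l(1,0,0,0)$, so at $r=1$ it has
$(U,V,P,W)=\frac\varpi2(1,1,0,0)$. The second has $(P,W)=\frac\varpi\zeta r^l(l+1,-l)$, and the
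third equation of \eqref{sys} gives $y_3(1)=\frac\varpi\zeta X$ with
\[
X=\int_0^1\big((l+1)\theta+l\big)r^{2l+2}\dd r=\frac{4l+1}{3(2l+3)}+(l+1)\hat\sigma(\zeta).
\]
Adding a multiple of $y^{(1)}$ to $y^{(2)}$ changes neither $A$ nor $B$. So we may assume that
$y^{(2)}$ has $(U,V,P,W)=\frac\varpi\zeta(X,0,l+1,-l)$ at $r=1$. By \eqref{trac},
\[
A=\frac{\varpi^2}{2\zeta}(4X-l-1),\qquad
B=\frac{\varpi^2}{\zeta}(l-1)\big((2l+4)X-2l-1\big).
\]

For $\sigma=0$ we have $4X=\frac43$ when $l=1$, and $4X<\frac83$ for all $l$. So $|A|$ is
bounded away from zero over the integers $l\ge1$. By continuity in $\cY_1$,
\begin{equation}\label{Anz}
A\ne0\quad\text{for all integers $l\ge1$ and all sufficiently small $(\sigma,c,\vep)$.}
\end{equation}
The same formulas give
\[
\Psi(\sigma,0,0)=\frac{\varpi^4\,(\zeta^2-1)(\zeta-3)^2}{8\,\zeta^2(\zeta+\beta)^2}\;
\hat\sigma(\zeta).
\]
Since $\varpi$ contains the factor $\zeta$, the multiplier is $\frac18$ times a product of
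$4n+6$ factors $(\zeta-\zeta_i)/(\zeta+\beta)$, where $\zeta_i\ge-2n>-\gamma$.

Multiplication by such a factor is injective on $\cY$, and its range is
$\{\hat g:\hat g(\zeta_i)=0\}$. Indeed, if $\hat g(\zeta_i)=0$, then $\hat g/(\zeta-\zeta_i)$
is the transform of the function $-\int_0^\infty e^{-\zeta_i\tau}g(t+\tau)\dd\tau$, which lies
in $\cX$. Consequently $\pa_\sigma\Psi(0,0,0)$ is injective, and its range is closed and has
codimension $4n+6$.

\emph{Step 2: a nontrivial zero of $\Psi$.} Take $N=4n+7$, and let $\mathcal P$ be a bounded
projection of $\cY$ onto that range. By the implicit function theorem, the equation
$\mathcal P\Psi=0$ has a unique small solution $\sigma=\sigma(c,\vep)$ for small $(c,\vep)$.
It is continuous, and by uniqueness it is odd in $c$.

Fix a small $\vep>0$. Then choose $\delta>0$ so small that $\rho>0$ whenever $|c|=\delta$. The
map
\[
c\mapsto(I-\mathcal P)\Psi(\sigma(c,\vep),c,\vep)
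\]
is odd and continuous, from the sphere $|c|=\delta$ in $\R^{4n+7}$ to a real vector space of
dimension $4n+6$. By the Borsuk--Ulam theorem it has a zero. We thus obtain $c\ne0$ and
$\sigma$ with $\Psi(\sigma,c,\vep)=0$. Let $(\la_\pm,\mu_\pm,\rho_\pm)$ be given by
\eqref{family} with the parameters $(\pm\sigma,\pm c,\vep)$. Since $c\ne0$, we have
$\mu_+\not\equiv\mu_-$.

\emph{Step 3: equality of the far-field patterns.} By $\Psi=0$ and \eqref{Anz},
$B_+/A_+=B_-/A_-$ for all integers $l\ge1$. Fix $Y$ and one of the two types of modes. By
\eqref{tor} and \eqref{sph}, the two materials have solutions $u_\pm$ of this type with the
same nonzero pair $(\nu\times u,Tu)$ on $\pa D$.

Let $E^i$ and $E^{\rm out}$ be the entire and the radiating electromagnetic multipoles of the
matching type. Their tangential parts on $\pa D$, and their traces $\nu\times\curl$, are
multiples of $\hat x\times\na_SY$ in the toroidal case and of $\na_SY$ in the spheroidal case.
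Seek a solution in the form $E=E^i+\tau_1E^{\rm out}$, $u=\tau_2u_\pm$. Then \eqref{trans}
is a $2\times2$ linear system for $(\tau_1,\tau_2)$, and it is the same for both materials. It
is nonsingular: a solution of the homogeneous system has $\tau_1=0$ by Theorem
\ref{thm:direct}, and then $\tau_2=0$.

So the two scattered fields agree for every incident multipole. The multipole expansion of a
plane wave converges in $H(\curl,D)$. By \eqref{apriori}, the scattered fields therefore agree
for every plane wave. \qed

\begin{remark}
Theorems \ref{thm:mat}(b) and \ref{thm:ball} settle the recovery of the material for smooth
bodies whose coefficients are analytic outside finitely many interior points. We have not
proved interior uniqueness for smooth coefficients that fail to be analytic near $\pa D$. Nor
have we proved it for a non-analytic interior when $\pa D$ is an analytic surface other than a
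sphere. We also do not know whether the example of Theorem \ref{thm:ball} can be made
$C^\infty$ at the centre.
\end{remark}

\end{document}
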